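\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ll}{\mathbb L}
\newcommand{\F}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\Omh}{\widehat\Omega}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
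\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Hereditary Principle of Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every tight sequence of random variables has a subsequence which, after an arbitrarily small perturbation, imitates its limiting exchangeable sequence $\bg$ with respect to any given measurable functionals $\Phi_1,\Phi_2,\cdots\ge 0$. For prescribed numbers $1<w_j\to\infty$, the perturbed subsequence $\bh$ satisfies
\[
w_j^{-1}\,\E\,\Phi_j(\bg)\ \le\ \E\,\Phi_j(\bh^\pi)\ \le\ w_j\,\E\,\Phi_j(\bg),\qquad \forall~j\in\N,
\]
\emph{hereditarily}: $\bh^\pi$ may be any further subsequence, taken in any order. No continuity, invariance or integrability is asked of the functionals. It follows that all the almost-sure subsequence theorems of \textsc{Aldous} hold in permutation-invariant form, and that the principle of subsequences extends to expectations, complete convergence and large deviations. We also identify the sequences that obey all almost-sure limit theorems at once: they are exactly the almost exchangeable ones.
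\end{abstract}

\section{Introduction}

The theorem of \textsc{Koml\'os} \cite{K} frees the strong law of large numbers from every assumption on dependence, at the price of passing to a subsequence. If the real-valued functions $f_1,f_2,\cdots$ on a probability space $(\Omega,\F,\P)$ are bounded in $\Ll^1$, there are an integrable $f_\infty$ and indices $k_1<k_2<\cdots$ with
\begin{equation}\label{1.1}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N f_{k_n}=f_\infty,\qquad \P\text{-a.e.}
\end{equation}
Counterparts for the central limit theorem and the law of the iterated logarithm followed (\textsc{Gaposhkin} \cite{G}, \textsc{Chatterji} \cite{Ch2}). Such results led \textsc{Chatterji} \cite{Ch1} to his heuristic \emph{principle of subsequences}: a limit theorem for independent, identically distributed (I.I.D.) variables should hold, with randomized parameters, along some subsequence of any sequence that meets the same moment conditions.

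In 1977, \textsc{Aldous} \cite{A} explained the phenomenon. After thinning, a tight sequence has a limit random measure $\bmu$, and should be compared with the exchangeable sequence $\bg=(g_1,g_2,\cdots)$ whose terms are conditionally I.I.D.\ with distribution $\bmu$. He proved the principle for distributional limit theorems subject to a \textsc{Lipschitz} condition, and for almost-sure limit theorems that are insensitive to summable perturbations (``limit statutes'').

Two features of the I.I.D.\ theory stayed outside this framework. The first is indifference to the \emph{order} of the terms. \textsc{Berkes} \cite{B} showed that \eqref{1.1} can be made to survive every permutation. \textsc{Berkes \& Tichy} \cite{BT} did the same for a general class of distributional limit theorems, and indicated that their method reaches a subclass of the almost-sure ones. To our knowledge, the case of a general limit statute has remained unsettled.

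The second feature concerns the \emph{size} of probabilities and expectations. The prototype is the complete convergence
\begin{equation}\label{1.2}
\sum_{N\in\N}\P\bigg(\Big|\sum_{n=1}^N f_{k_n}-Nf_\infty\Big|>\eps N\bigg)<\infty,\qquad\forall~\eps>0,
\end{equation}
of \textsc{Hsu \& Robbins} \cite{HR} and \textsc{Erd\H{o}s} \cite{Erd}. Its validity along a subsequence of any $\Ll^2$-bounded sequence, and along all further subsequences and permutations, was established recently by \textsc{Berkes, Karatzas \& Schachermayer} \cite{BKS}, through martingale and exchangeable approximations tailored to this series.

One would like to obtain all such results at a stroke, by finding a subsequence which is a summable perturbation of an exchangeable sequence. \textsc{Berkes \& Rosenthal} \cite{BR} showed that there need be none. We prove here that a substitute is always available, once the questions to be asked of the subsequence have been named in advance. These may be countably many, and are otherwise arbitrary.

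\subsection{Preview}

The main result is Theorem \ref{main}. It transfers to all rearrangements of a slightly perturbed subsequence every null set, every finite or infinite expectation, and every rate of decay of the exchangeable model, the last up to a factor that grows as slowly as we please. Corollaries \ref{cor-as}, \ref{cor-exp} and \ref{cor-law} remove the perturbation and give the hereditary principle for almost-sure statements, expectations and distributions. A hereditary \textsc{Sanov} theorem is Corollary \ref{cor-ldp}. Theorem \ref{univ} says exactly when the subsequence can be chosen independently of the limit statute.

The proof of Theorem \ref{main} has three parts. In section \ref{sec-res} we replace the $n$-th selected term by a nearby point drawn from $\bmu$. The new term has a conditional density with respect to $\bmu$, whose upper and lower bounds are \emph{known before the index $k_n$ is chosen}. In section \ref{sec-sel} we choose the indices so that a given functional of finitely many terms hardly notices any of these densities except the first few. Those few cost a bounded factor, wherever a permutation may have placed them. In section \ref{sec-main} we reach arbitrary functionals by means of a covering lemma (Appendix, section \ref{sec-app}), whose error terms can be made small enough to absorb these factors. The corollaries are proved in section \ref{sec-cor}, and Theorem \ref{univ} in section \ref{sec-univ}.

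\subsection{Additional Aspects}

The comparison with $\bg$, one term at a time, is the idea of \textsc{Aldous} \cite{A}. The use of small perturbations, and of a slowly growing number of exceptional initial terms, goes back to \textsc{Berkes \& P\'eter} \cite{BP} (cf.\ \cite{BT}, \cite{BKS}). The approximations in those works are metric, and accordingly serve functionals with some continuity. Our addition is the passage to densities with a priori bounds, which gives access to arbitrary measurable sets and to very small probabilities.

For uncountable families of limit theorems, such as those with arbitrary weights, a common subsequence need not exist (\cite{GR}; see the discussion in \cite{BT}). Theorem \ref{unif} gives a sufficient condition, an abstract relative of the equicontinuity conditions of \cite{A} and \cite{BST}. We do not claim that it is necessary.

\section{A Hereditary Principle of Subsequences}\label{sec-results}

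Let $(S,d)$ be a complete separable metric space, and $\Pc(S)$ the space of its \textsc{Borel} probability measures with the weak topology. A sequence of measurable $f_k:\Omega\to S$ is \emph{determining}, with \emph{limit random measure} $\bmu:\Omega\to\Pc(S)$, if
\begin{equation}\label{2.1}
\lim_{k\to\infty}\E\big[\xi\,\varphi(f_k)\big]=\E\big[\xi\,\bmu(\varphi)\big],\qquad\forall~\xi\in\Ll^1(\P),\ \ \varphi\in C_b(S).
\end{equation}
Here $\bmu(\varphi)$ stands for $\om\mapsto\int\varphi(y)\,\bmu(\om,\mathrm dy)$; we use this notation also when $\varphi$ depends on $\om$. Every tight sequence has a determining subsequence (\cite{Ren}, \cite{AE}; \cite{HL}, chapter 3), and further subsequences keep the same $\bmu$. \emph{Throughout, $f_1,f_2,\cdots$ is determining.}

On $\Omh:=\Omega\times S^{\N}$ with the product $\sigma$-algebra, we consider the probability measure
\[
\Q(\mathrm d\om,\mathrm dx):=\P(\mathrm d\om)\prod_{i\in\N}\bmu(\om,\mathrm dx_i).
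\]
Under $\Q$, the coordinates form the \emph{limiting exchangeable sequence} $\bg=(g_1,g_2,\cdots)$. We keep the symbols $\P$, $\E$ on this and on other extensions of $(\Omega,\F,\P)$.

\begin{definition}\label{def}
{\it Functionals, Rearrangements, Companions.}

\noindent{\bf (i)} A \emph{functional} is a measurable function $\Phi$ on $\Omh$. It is \emph{finitary} if it depends only on $\om$ and on finitely many of the $x_i$. For a random sequence $\mathbf x$, we write $\Phi(\mathbf x)$ for $\Phi(\om,\mathbf x)$. Thus $\E\,\Phi(\bg)=\int\Phi\ud\Q$.

\noindent{\bf (ii)} We denote by $\Pi$ the set of injective maps $\pi:\N\to\N$, and call $x^\pi:=(x_{\pi(1)},x_{\pi(2)},\cdots)$ a \emph{rearrangement} of $x$. Rearrangements comprise all subsequences and all their permutations.

\noindent{\bf (iii)} Given $\eps_1,\eps_2,\cdots$ in $(0,1)$, a \emph{companion} of the subsequence $\bff=(f_{k_1},f_{k_2},\cdots)$ is an $S$-valued sequence $\bh=(h_1,h_2,\cdots)$, on an extension of the probability space, with
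\begin{equation}\label{2.2}
\P\big(d(f_{k_n},h_n)>\eps_n\big)<\eps_n,\qquad\forall~n\in\N.
\end{equation}
\end{definition}

\begin{theorem}[\textsc{Hereditary Transfer}]\label{main}
Fix numbers $\eps_n\in(0,1)$, numbers $w_j>1$ with $\lim_{j\to\infty}w_j=\infty$, and arbitrary functionals $\Phi_j:\Omh\to[0,\infty]$. There exist a subsequence $\bff$ and a companion $\bh$ of it, such that
\begin{equation}\label{2.3}
\frac1{w_j}\,\E\,\Phi_j(\bg)\ \le\ \E\,\Phi_j(\bh^\pi)\ \le\ w_j\,\E\,\Phi_j(\bg),\qquad\forall~j\in\N,\ \ \pi\in\Pi.
\end{equation}
\end{theorem}

The values $0$ and $\infty$ are allowed in \eqref{2.3}. Any finite number of the $w_j$ may be taken as close to $1$ as we wish. For instance, if $S$ is countable with the discrete metric, then for \emph{every} measurable $A\subseteq S^\N$ and $\delta>0$ there is a subsequence with $\sup_{\pi}|\P(\bff^\pi\in A)-\P(\bg\in A)|<\delta$.

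For $x,y\in S^\N$ we write $x\sim y$ if $\sum_i d(x_i,y_i)<\infty$. We call a measurable set $A\subseteq\Omh$ \emph{stable} if $(\om,x)\in A$ and $x\sim y$ imply $(\om,y)\in A$. With $A(\om)$ its section at $\om$, we put
\[
A^*:=\big\{\om\in\Omega:\ \bmu(\om)^{\otimes\N}\big(A(\om)\big)=1\big\}.
\]
This is the event that the property $A$ holds for I.I.D.\ variables with distribution $\bmu(\om)$.

\begin{corollary}[\textsc{Almost-Sure Statements}]\label{cor-as}
Given stable sets $A_1,A_2,\cdots$, there is a subsequence $\bff$ such that, for every $j\in\N$ and $\pi\in\Pi$,
\begin{equation}\label{2.4}
\big\{\om:\ (\om,\bff^\pi(\om))\in A_j\big\}=A_j^*,\qquad\P\text{-a.e.}
\end{equation}
In particular, for a stable set $A$, the condition $\P(A^*)=1$ is necessary and sufficient for the existence of a subsequence each of whose rearrangements has the property $A$ almost everywhere.
\end{corollary}

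A \emph{limit statute} in the sense of \cite{A} is a \textsc{Borel} set $A\subseteq\Pc(S)\times S^\N$ whose sections $A(\lambda)$ are closed under $\sim$ and satisfy $\lambda^{\otimes\N}(A(\lambda))=1$ for every $\lambda\in\Pc(S)$. A random sequence $\mathbf x$ \emph{obeys} $A$ if $(\bmu,\mathbf x)\in A$ holds a.e. Corollary \ref{cor-as} shows that \emph{any countably many limit statutes are obeyed by all rearrangements of a single subsequence.}

\begin{corollary}[\textsc{Expectations}]\label{cor-exp}
Let $S=\R$ and let $f_1,f_2,\cdots$ be uniformly integrable. Suppose the functionals $\Psi_j,\Phi_j\ge0$ and the constants $c_j\in(0,\infty)$ satisfy
\begin{equation}\label{2.5}
\Psi_j(\om,x)\le\Phi_j(\om,y)+c_j\sum_{i\in\N}|x_i-y_i|,\qquad\forall~\om,\ x,\ y.
\end{equation}
Then for every $\delta>0$ and $1<w_j\to\infty$ there is a subsequence $\bff$ with
\[
\sup_{\pi\in\Pi}\E\,\Psi_j(\bff^\pi)\le w_j\,\E\,\Phi_j(\bg)+c_j\,\delta,\qquad\forall~j\in\N.
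\]
\end{corollary}

\subsection{Uniformity, and Convergence in Distribution}

Let $\Q_q(\mathrm d\om,\mathrm dy):=\P(\mathrm d\om)\,\bmu(\om)^{\otimes q}(\mathrm dy)$ on $\Omega\times S^q$. For $\Phi\in\Ll^1(\Q)$ and distinct indices $i_1,\cdots,i_q$, we regard the \emph{increment of order $q$},
\[
\Delta_{i_1,\cdots,i_q}\Phi:=\E\big[\Phi(\bg)\,\big|\,\F,g_{i_1},\cdots,g_{i_q}\big]-\E\big[\Phi(\bg)\,\big|\,\F,g_{i_1},\cdots,g_{i_{q-1}}\big],
\]
as a function of $(\om,g_{i_1},\cdots,g_{i_q})$, thus as an element of $\Ll^1(\Q_q)$. Let $\bg^{(i)}$ be $\bg$ with its $i$-th term drawn afresh from $\bmu$. The conditional \textsc{Jensen} inequality bounds every increment by the \emph{influence} $\iota(\Phi)$:
\begin{equation}\label{2.6}
\big\|\Delta_{i_1,\cdots,i_q}\Phi\big\|_1\ \le\ \iota(\Phi):=\sup_{i\in\N}\E\,\big|\Phi(\bg)-\Phi(\bg^{(i)})\big|.
\end{equation}

\begin{definition}
{\it Tame Families.} A family $\Hc$ of finitary, $\Q$-integrable functionals is \emph{tame} if, for each $q\in\N$, the increments of order $q$ of its members form a relatively compact subset of $\Ll^1(\Q_q)$.
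\end{definition}

If $\Phi$ involves only $x_1,\cdots,x_L$, then $\Delta_{i_1,\cdots,i_q}\Phi$ depends on the indices only through the numbers $i_l\wedge(L+1)$. Hence a single finitary, integrable functional forms a tame family. So does any relatively compact subset of $\Ll^1(\Q)$ whose members involve only $x_1,\cdots,x_L$.

\begin{theorem}[\textsc{Uniform Transfer}]\label{unif}
Let $\Hc$ be tame and $\delta>0$. In Theorem \ref{main} one can arrange in addition that
\[
\big|\E\,\Phi(\bh^\pi)-\E\,\Phi(\bg)\big|\le\varrho\big(\iota(\Phi)\big),\qquad\forall~\Phi\in\Hc,\ \ \pi\in\Pi,
\]
for a nondecreasing function $\varrho:[0,\infty)\to[0,\delta]$ with $\varrho(0+)=0$.
\end{theorem}

\begin{corollary}[\textsc{Distributions}]\label{cor-law}
Let $Z_1,Z_2,\cdots$ be finitary functionals with values in a complete separable metric space $(T,d_T)$, where $d_T\le1$. Suppose that, as $N\to\infty$,

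\noindent{\bf (a)} $d_T\big(Z_N(\om,x),Z_N(\om,y)\big)\to0$ whenever $x\sim y$; and

\noindent{\bf (b)} $u_N:=\sup_i\E\,d_T\big(Z_N(\bg),Z_N(\bg^{(i)})\big)\to0$.

\noindent Then there is a subsequence $\bff$ such that, for every $\pi\in\Pi$, the bounded-\textsc{Lipschitz} distance between the distributions of $Z_N(\bff^\pi)$ and $Z_N(\bg)$ tends to zero.
\end{corollary}

The ``regular weak limit theorems'' of \cite{BT} satisfy (a) and (b) with $d(s,t)=|s-t|^\alpha$, $0<\alpha\le1$. Here no \textsc{Lipschitz} bound is needed, nor any continuity in $\bmu$.

\subsection{Ramifications}\label{sec-ram}

{\it The Iterated Logarithm.} Let $S=\R$, and let $f_\infty$ be the mean of $\bmu$ where this exists, zero elsewhere. Corollary \ref{cor-as}, the \textsc{Hartman-Wintner} theorem and its converse by \textsc{Strassen} \cite{St} give a subsequence with
\[
\limsup_{N\to\infty}\frac{\big|\sum_{i=1}^N(f_{k_{\pi(i)}}-f_\infty)\big|}{\sqrt{2N\log\log N}}=\bigg(\int_\R(y-f_\infty)^2\,\bmu(\mathrm dy)\bigg)^{1/2}\in[0,\infty],\qquad\P\text{-a.e.,}
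\]
for every $\pi\in\Pi$. For the strong law, the same reasoning gives the criterion $\int|y|\,\bmu(\mathrm dy)<\infty$ a.e.\ (compare \cite{BKS2}).

\medskip\noindent
{\it Complete Convergence.} Let $f_1,f_2,\cdots$ be real-valued and uniformly integrable, with $V:=\E\int y^2\,\bmu(\mathrm dy)<\infty$. The number
\[
T_\eps(\om,x):=\#\Big\{N\in\N:\ \Big|\sum_{i=1}^N\big(x_i-f_\infty(\om)\big)\Big|>\eps N\Big\}
\]
satisfies $T_{2\eps}(\om,x)\le T_\eps(\om,y)+\eps^{-1}\sum_i|x_i-y_i|$, because any $N$ counted on the left but not by $T_\eps(\om,y)$ has $\eps N<\sum_i|x_i-y_i|$. The quantitative \textsc{Hsu-Robbins} bound (\cite{BKS}, Proposition 9.1), applied conditionally on $\F$, gives $\E\,T_\eps(\bg)\le C_1\eps^{-2}V+C_2$ for $\eps\le1$, with universal constants. Corollary \ref{cor-exp}, applied with $\eps=1/j$, now yields \eqref{1.2} for all rearrangements, with a bound on the series that does not depend on $\pi$.

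This recovers the sufficiency part of the main theorem in \cite{BKS}. There one assumes that $\P(A_k)\to1$, that $(f_k\Ind_{A_k})$ is bounded in $\Ll^2$, and that $f_k\Ind_{A_k^c}\to0$ in $\Ll^1$. These conditions give uniform integrability from some index on, as well as $V\le\sup_k\E(f_k^2\Ind_{A_k})$ along any determining subsequence.

\medskip\noindent
{\it Large Deviations.} Let $L_N(x):=N^{-1}\sum_{i\le N}\delta_{x_i}$, and denote by $H(\cdot\,|\,\cdot)$ relative entropy. When $S$ is compact every sequence is tight, so the following applies after thinning to \emph{any} sequence of $S$-valued random variables.

\begin{corollary}[\textsc{Hereditary Sanov Theorem}]\label{cor-ldp}
Let $S$ be compact, and let $\Lambda\subseteq\Pc(S)$ be the support of the distribution of $\bmu$. There is a subsequence $\bff$ such that, for every $\pi\in\Pi$, the empirical measures $L_N(\bff^\pi)$ satisfy the large deviation principle in $\Pc(S)$ with speed $N$ and rate function $I(\nu)=\inf_{\lambda\in\Lambda}H(\nu\,|\,\lambda)$.
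\end{corollary}

\subsection{Sharpness Considerations}\label{sec-sharp}

Take $\Omega=[0,1)$ with \textsc{Lebesgue} measure, and let $U_k(\om)$ be the fractional part of $2^k\om$. The pairs $(\om,U_k)$ converge in distribution to the uniform law on the square.

\smallskip\noindent
$\bullet$ {\it The companion cannot be replaced by the subsequence itself.} For $f_k=U_k$ the measure $\bmu$ is uniform. Consider the property that, for all large $i$, the number $x_{i+1}$ is not congruent modulo $1$ to any $2^mx_i$, $m\in\N$. It holds a.e.\ for $\bg$, and fails for every subsequence of $f_1,f_2,\cdots$.

\smallskip\noindent
$\bullet$ {\it The condition $w_j\to\infty$ cannot be weakened.} Let $S=\{0,1\}$, $p(\om)=(1+\om)/3$ and $f_k=\Ind_{\{U_k<p\}}$, so that $\bmu(\{1\})=p$. To each finite string $k_1<\cdots<k_m$ we attach the indicator $\Phi$ of the set $\{(\om,x):x_n=f_{k_n}(\om),\ n\le m\}$. Then $\E\,\Phi(\bg)\le(2/3)^m$. If $\sum_n\eps_n\le1/2$, a companion of any subsequence that starts with this string has $\E\,\Phi(\bh)\ge1/2$. These functionals are countably many, so \eqref{2.3} can fail as soon as $w_j$ is bounded along some infinite set of indices.

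\smallskip\noindent
$\bullet$ {\it The subsequence must depend on the statute.} In the last example $\bmu$ determines $\om$. Given any subsequence, we can thus write $f_{k_n}=F_n(\bmu)$ with \textsc{Borel} functions $F_n$. The set of $(\lambda,x)$ such that either $\lambda(\{1\})\notin[1/3,2/3)$, or $x_n\ne F_n(\lambda)$ infinitely often, is a limit statute which this subsequence does not obey.

\smallskip
The obstruction in this last example is the one found in \cite{BR}, and it is the only one. Following that paper, we call $f_1,f_2,\cdots$ \emph{almost exchangeable} if some extension of the space carries a sequence $\bg'$ such that $(\bmu,\bg')$ has the distribution of $(\bmu,\bg)$ and $\sum_nd(f_n,g_n')<\infty$ holds a.e.

\begin{theorem}[\textsc{All Statutes at Once}]\label{univ}
A determining sequence obeys every limit statute if, and only if, it is almost exchangeable. In that case, each of its rearrangements obeys every limit statute as well.
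\end{theorem}

\section{Resampling from the Limit Random Measure}\label{sec-res}

The point of the following lemma is that the constant $K$ does not depend on $k$.

\begin{lemma}\label{resample}
For every $\eps\in(0,1)$ there exist a constant $K\ge2$ and measurable functions $R_k:\Omega\times S\to[1/K,K]$, $k\in\N$, such that

\noindent{\bf (i)} $\int_SR_k(\om,y)\,\bmu(\om,\mathrm dy)=1$ for all $\om$ and $k$;

\noindent{\bf (ii)} $\lim_{k\to\infty}\int G\,(R_k-1)\ud\Q_1=0$, uniformly for $G$ in any relatively compact subset of $\Ll^1(\Q_1)$;

\noindent{\bf (iii)} $\limsup_{k\to\infty}\int\Ind_{\{d(f_k(\om),y)>\eps\}}\,R_k(\om,y)\,\Q_1(\mathrm d\om,\mathrm dy)<\eps$.
\end{lemma}

\noindent{\it Proof:} Put $\bar\mu:=\E\bmu$. We cover $S$ by countably many open balls of radius less than $\eps/2$ with $\bar\mu$-null boundaries, keep finitely many of them, and make these disjoint. This gives disjoint \textsc{Borel} sets $C_1,\cdots,C_m$ of diameter at most $\eps$, with $\bar\mu(\partial C_l)=0$ and $\sum_l\bar\mu(C_l)>1-\eps/2$.

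For $0\le\xi\in\Ll^1(\P)$, the finite measures $\E[\xi\,\Ind_{\{f_k\in\,\cdot\,\}}]$ converge weakly, by \eqref{2.1}, to $\E[\xi\,\bmu(\cdot)]\ll\bar\mu$. Therefore
\begin{equation}\label{3.1}
\lim_{k\to\infty}\E\big[\xi\,\Ind_{C_l}(f_k)\big]=\E\big[\xi\,\bmu(C_l)\big],\qquad\forall~\xi\in\Ll^1(\P),\ \ l=1,\cdots,m.
\end{equation}

\noindent$\bullet$ We set $\theta:=\eps/(2(m+1))$ and $B_l:=\{\om:\bmu(\om,C_l)\ge\theta\}$, and introduce the random partition of unity
\[
\varphi_l(\om,y):=(1-\theta)\,\Ind_{B_l}(\om)\,\Ind_{C_l}(y),\quad l=1,\cdots,m;\qquad\varphi_0:=1-\sum_{l=1}^m\varphi_l\ \ge\ \theta.
\]
Let $\psi_l:=\varphi_l/\bmu(\varphi_l)$, with $0/0:=0$. For $l\ge1$ this equals $\Ind_{C_l}/\bmu(C_l)$ on $B_l$, and vanishes off $B_l$. Thus, for $l=0,\cdots,m$, we have $0\le\psi_l\le1/\theta$ and $\bmu(\varphi_l)\,\psi_l=\varphi_l$; moreover $\bmu(\psi_l)=1$ wherever $\varphi_l(\om,\cdot)$ is not identically zero, and $\psi_0\ge\theta$. We define
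\begin{equation}\label{3.2}
R_k(\om,y):=\sum_{l=0}^m\varphi_l\big(\om,f_k(\om)\big)\,\psi_l(\om,y).
\end{equation}
This is a convex combination of the $\psi_l$ which gives weight at least $\theta$ to $\psi_0$. Hence $\theta^2\le R_k\le1/\theta$, and (i) holds. We take $K:=\theta^{-2}$.

\smallskip\noindent$\bullet$ By \eqref{3.1}, we have $\E[\xi\,\varphi_l(\cdot,f_k)]\to\E[\xi\,\bmu(\varphi_l)]$ for every $\xi\in\Ll^1(\P)$ and $l=0,\cdots,m$. For $G\in\Ll^1(\Q_1)$ we apply this with $\xi=\bmu(G\psi_l)$, and obtain
\[
\int G\,R_k\ud\Q_1=\sum_{l=0}^m\E\big[\varphi_l(\cdot,f_k)\,\bmu(G\psi_l)\big]\ \longrightarrow\ \sum_{l=0}^m\E\big[\bmu(G\varphi_l)\big]=\int G\ud\Q_1.
\]
Since $|R_k-1|\le K$, the convergence is uniform on relatively compact sets. This proves (ii).

\smallskip\noindent$\bullet$ A term of \eqref{3.2} with $l\ge1$ vanishes unless both $f_k(\om)$ and $y$ lie in $C_l$. So the integral in (iii) is at most $\E[\varphi_0(\cdot,f_k)]$, which converges to
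\[
\E\big[\bmu(\varphi_0)\big]\le\theta+1-\sum_{l=1}^m\E\big[\Ind_{B_l}\,\bmu(C_l)\big]\le\theta+1-\sum_{l=1}^m\bar\mu(C_l)+m\theta<\eps.
\]
This proves (iii). \qed

\section{The Selection of the Subsequence}\label{sec-sel}

We apply Lemma \ref{resample} to each of the prescribed numbers $\eps_n$, and denote by $K_n$ and $R_{n,k}$ the resulting constants and functions. The numbers
\[
M_0:=1,\qquad M_n:=K_1\cdots K_n\ge2^n
\]
are fixed from now on. No index has been selected yet.

Any choice of $k_1<k_2<\cdots$ determines densities $D_n:=R_{n,k_n}$. We let $\bh$ be the coordinate sequence on $\Omh$ under the probability measure
\begin{equation}\label{4.1}
\P(\mathrm d\om)\prod_{n\in\N}D_n(\om,y_n)\,\bmu(\om,\mathrm dy_n).
\end{equation}
For $\pi\in\Pi$ and $n\in\N_0$ we set
\begin{equation}\label{4.2}
W_{\pi,n}(\om,x):=\prod_{i:\ \pi(i)\le n}D_{\pi(i)}(\om,x_i),\qquad\text{so that}\qquad \frac1{M_n}\le W_{\pi,n}\le M_n.
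\end{equation}
These bounds hold for every $\pi$ and every choice of the indices.

Let $\Phi$ be a $\Q$-integrable functional that involves only $\om$ and $x_1,\cdots,x_L$. By \eqref{4.1}, we have $\E\,\Phi(\bh^\pi)=\int\Phi\,\prod_{i\le L}D_{\pi(i)}(\om,x_i)\ud\Q$. This equals $\int\Phi\,W_{\pi,n}\ud\Q$ for every $n\ge\max_{i\le L}\pi(i)$, because the additional factors integrate to one. Consequently, for every $\nu\in\N_0$,
\begin{equation}\label{4.3}
\E\,\Phi(\bh^\pi)-\int\Phi\,W_{\pi,\nu}\ud\Q=\sum_{n>\nu}a_n(\Phi,\pi),\qquad a_n(\Phi,\pi):=\int\Phi\,\big(W_{\pi,n}-W_{\pi,n-1}\big)\ud\Q,
\end{equation}
and only finitely many terms of this sum are non-zero.

\begin{proposition}\label{select}
Let $(\Hc_r)$ be countably many tame families. Assign to each a ``level'' $\nu_r\in\N_0$ and a ``tolerance'' $\delta_r>0$, in such a way that $\{r:\nu_r<n\}$ is finite for every $n$. Then $k_1<k_2<\cdots$ can be chosen so that \eqref{2.2} holds, and
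\begin{equation}\label{4.4}
|a_n(\Phi,\pi)|\le\min\big\{2^{-n}\delta_r,\ M_n\,\iota(\Phi)\big\},\qquad\forall~r,\ \ \Phi\in\Hc_r,\ \ n>\nu_r,\ \ \pi\in\Pi.
\end{equation}
In particular,
\begin{equation}\label{4.5}
\Big|\,\E\,\Phi(\bh^\pi)-\int\Phi\,W_{\pi,\nu_r}\ud\Q\,\Big|\le\delta_r,\qquad\forall~r,\ \ \Phi\in\Hc_r,\ \ \pi\in\Pi.
\end{equation}
\end{proposition}

\noindent{\it Proof:} If $n\notin\pi(\N)$, then $a_n(\Phi,\pi)=0$. Otherwise, let $n_1<\cdots<n_q=n$ be the elements of $\pi(\N)$ that do not exceed $n$, and put $i_l:=\pi^{-1}(n_l)$. We integrate out all coordinates other than $x_{i_1},\cdots,x_{i_q}$. As $D_n-1$ has zero mean under $\bmu(\om)$, we may also subtract a function that does not depend on $x_{i_q}$. This gives
\begin{equation}\label{4.6}
a_n(\Phi,\pi)=\int\big(\Delta_{i_1,\cdots,i_q}\Phi\big)(\om,y)\,\prod_{l<q}D_{n_l}(\om,y_l)\,\big(D_n(\om,y_q)-1\big)\,\Q_q(\mathrm d\om,\mathrm dy).
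\end{equation}
The bound $|a_n(\Phi,\pi)|\le M_n\,\iota(\Phi)$ now follows from \eqref{2.6} and $|D_n-1|\le K_n$, whatever the indices.

\smallskip\noindent$\bullet$ Suppose $k_1<\cdots<k_{n-1}$ have been chosen. For each subset $J=\{n_1<\cdots<n_{q-1}\}$ of $\{1,\cdots,n-1\}$, the empty one included, we define a bounded linear operator $\mathsf T_J:\Ll^1(\Q_q)\to\Ll^1(\Q_1)$ by
\[
(\mathsf T_JG)(\om,z):=\int_{S^{q-1}}G(\om,y_1,\cdots,y_{q-1},z)\prod_{l<q}D_{n_l}(\om,y_l)\,\bmu(\om,\mathrm dy_l).
\]
Then \eqref{4.6} reads $a_n(\Phi,\pi)=\int\mathsf T_J\big(\Delta_{i_1,\cdots,i_q}\Phi\big)\,(R_{n,k_n}-1)\ud\Q_1$.

There are finitely many sets $J$, and none of the operators $\mathsf T_J$ depends on $k_n$. By tameness, as $\Phi$ runs through $\Hc_r$ and $\pi$ through $\Pi$, the functions $\mathsf T_J(\Delta_{i_1,\cdots,i_q}\Phi)$ stay in a fixed relatively compact subset of $\Ll^1(\Q_1)$. Only finitely many $r$ have $\nu_r<n$. By Lemma \ref{resample}\,(ii), every sufficiently large $k_n$ therefore gives $|a_n(\Phi,\pi)|\le2^{-n}\delta_r$ for all these $r$, all $\Phi\in\Hc_r$ and all $\pi\in\Pi$. By Lemma \ref{resample}\,(iii), every sufficiently large $k_n$ also gives the $n$-th inequality in \eqref{2.2}.

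We choose such a $k_n>k_{n-1}$, and the induction continues. Finally, \eqref{4.5} follows from \eqref{4.3} and \eqref{4.4}. \qed

\section{The Proofs of Theorems \ref{main} and \ref{unif}}\label{sec-main}

\subsection{The Plan}

We first reduce Theorem \ref{main} to functionals of expectation one. Next we approximate each of these by a finitary functional, with an error dominated \emph{at every point} by a rapidly convergent series of finitary functionals. Domination $\Q$-a.e.\ would not do, since the distribution of $(\om,\bh^\pi)$ may be singular with respect to $\Q$. Then we apply Proposition \ref{select}.

\subsubsection*{Step 1: Normalization}

If $\E\,\Phi_j(\bg)=0$, we replace $\Phi_j$ by the functional that equals $\infty$ on $\{\Phi_j>0\}$ and $1$ elsewhere. Its expectation is one, and the upper bound in \eqref{2.3} for it forces $\Phi_j(\bh^\pi)=0$ a.e.

If $\E\,\Phi_j(\bg)=\infty$, we replace $\Phi_j$ by the truncations $\Phi_j\wedge t_{j,s}$, $s\in\N$, and give them the weights $j+s$. We take $t_{j,s}<\infty$ so large that $\E[\Phi_j(\bg)\wedge t_{j,s}]\ge s(j+s)$. The lower bounds in \eqref{2.3} for these truncations force $\E\,\Phi_j(\bh^\pi)\ge s$ for every $s$.

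The new family is countable, and only finitely many of its weights lie below any given bound. After relabelling and scaling, we may thus assume $\int\Phi_j\ud\Q=1$ for all $j$.

\subsubsection*{Step 2: Approximation}

Let $\nu_j$ be the largest $n\in\N_0$ with $M_n<w_j$. It exists because $M_0=1<w_j$ and $M_n\to\infty$; and $\nu_j\to\infty$ because $w_j\to\infty$. We pick $\tau_j>0$ with
\begin{equation}\label{5.1}
M_{\nu_j}+\tau_j\le w_j,\qquad\frac1{M_{\nu_j}}-\tau_j\ge\frac1{w_j}.
\end{equation}
Lemma \ref{cover} provides bounded finitary functionals $\Phi_j^0$ and $\Theta_{j,m}\ge0$, $m\in\N$, such that
\begin{equation}\label{5.2}
|\Phi_j-\Phi_j^0|\le\sum_{m\in\N}\Theta_{j,m}\quad\text{on all of }\Omh,\qquad\int\Theta_{j,m}\ud\Q\le\frac{2^{-m}\,\tau_j}{4\,M_{\nu_j+m}}.
\end{equation}
It is here that we need the $M_n$ to be known before the subsequence is chosen.

\subsubsection*{Step 3: Selection}

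We apply Proposition \ref{select} to the following one-element families:
\begin{itemize}
\item $\{\Phi_j^0\}$, with level $\nu_j$ and tolerance $\tau_j/4$;
\item $\{\Theta_{j,m}\}$, with level $\nu_j+m$ and tolerance $2^{-m}\tau_j/4$.
\end{itemize}
Only finitely many of these levels lie below any given $n$. We obtain a subsequence $\bff$ and a companion $\bh$.

Fix $j\in\N$ and $\pi\in\Pi$. From \eqref{4.5}, \eqref{4.2} and \eqref{5.2},
\[
\E\,\Theta_{j,m}(\bh^\pi)\le M_{\nu_j+m}\int\Theta_{j,m}\ud\Q+\frac{2^{-m}\tau_j}4\le\frac{2^{-m}\tau_j}2.
\]
Summing over $m$, we get the first of the three bounds
\[
\E\,\big|\Phi_j(\bh^\pi)-\Phi_j^0(\bh^\pi)\big|\le\frac{\tau_j}2,\qquad
\Big|\E\,\Phi_j^0(\bh^\pi)-\int\Phi_j^0\,W_{\pi,\nu_j}\ud\Q\Big|\le\frac{\tau_j}4,
\]
\[
\int|\Phi_j^0-\Phi_j|\,W_{\pi,\nu_j}\ud\Q\le\frac{\tau_j}4.
\]
The second is \eqref{4.5}, and the third follows from \eqref{4.2} and \eqref{5.2}. Hence $\E\,\Phi_j(\bh^\pi)$ is within $\tau_j$ of $\int\Phi_j\,W_{\pi,\nu_j}\ud\Q$. This integral lies in $[1/M_{\nu_j},M_{\nu_j}]$, by \eqref{4.2} and Step 1. Now \eqref{5.1} yields \eqref{2.3}, and Theorem \ref{main} is proved. \qed

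\subsection{The Proof of Theorem \ref{unif}}

In Step 3 we add the family $\Hc$ to the list, with level $0$ and tolerance $\delta$. Since $W_{\pi,0}=1$, the claim follows from \eqref{4.3} and \eqref{4.4} with
\[
\varrho(t):=\sum_{n\in\N}\min\big\{2^{-n}\delta,\ M_n\,t\big\}.
\]
Dominated convergence gives $\varrho(0+)=0$. \qed

\section{The Proofs of the Corollaries}\label{sec-cor}

When $\sum_n\eps_n<\infty$, the \textsc{Borel-Cantelli} lemma and \eqref{2.2} give $\sum_nd(f_{k_n},h_n)<\infty$ a.e. Thus
\begin{equation}\label{6.1}
\bff^\pi\sim\bh^\pi\quad\text{for all }\pi\in\Pi,\qquad\P\text{-a.e.}
\end{equation}

\noindent{\it Proof of Corollary \ref{cor-as}:} Each section $A_j(\om)$ is unaffected by changes in finitely many coordinates, so its $\bmu(\om)^{\otimes\N}$-measure is zero or one by \textsc{Kolmogorov}'s law. Hence the symmetric difference of $A_j$ and $A_j^*\times S^\N$ is $\Q$-null. We take its indicator as $\Phi_j$ in Theorem \ref{main}, with $\eps_n=2^{-n}$. This gives \eqref{2.4} with $\bh^\pi$ in place of $\bff^\pi$, and stability together with \eqref{6.1} gives \eqref{2.4} itself.

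Sufficiency in the last claim is now clear. For necessity, we apply \eqref{2.4} within the given subsequence, whose limit random measure is again $\bmu$. \qed

\medskip\noindent{\it Proof of Corollary \ref{cor-exp}:} By \eqref{2.1}, we have $\E|g_1|\le\sup_k\E|f_k|<\infty$. So there is an increasing function $\Gamma\ge0$ with $\Gamma(t)/t\to\infty$ and $b:=\E\,\Gamma(|g_1|)<\infty$. The $f_k$, together with all random variables $Y$ on extensions of the space that satisfy $\E\,\Gamma(|Y|)\le2b$, form a uniformly integrable class. We choose $\eps_n<\min\{1,2^{-n-1}\delta\}$ so small that
\[
\E\big[(|f_k|+|Y|)\,\Ind_B\big]\le2^{-n-1}\delta\qquad\text{for all $k$ and all such $Y$, whenever }\P(B)\le\eps_n.
\]
Now we apply Theorem \ref{main} to the $\Phi_j$ and to one further functional, $\Gamma(|x_1|)$, with weight $2$. Taking $\pi(1)=n$, we see that $\E\,\Gamma(|h_n|)\le2b$ for every $n$. With $B=\{|f_{k_n}-h_n|>\eps_n\}$ we deduce $\E|f_{k_n}-h_n|\le2^{-n}\delta$. It remains to put $x=\bff^\pi$, $y=\bh^\pi$ in \eqref{2.5}, take expectations, and use \eqref{2.3}. \qed

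\medskip\noindent{\it Proof of Corollary \ref{cor-law}:} Let $\Hc^{(N)}$ consist of the functionals $\phi\circ Z_N$, where $\phi:T\to[-1,1]$ is $1$-\textsc{Lipschitz}. The distribution of $Z_N(\bg)$ is tight, so $\Hc^{(N)}$ is relatively compact in $\Ll^1(\Q)$ by the \textsc{Arzel\`a-Ascoli} theorem, and hence tame. Its members have influence at most $u_N$, so by \eqref{2.6} their increments have norm at most $u_N\to0$. It follows that the increments of any fixed order of $\Hc:=\bigcup_N\Hc^{(N)}$ form a totally bounded set; that is, $\Hc$ is tame.

Theorem \ref{unif}, with $\eps_n=2^{-n}$, bounds the distance between the distributions of $Z_N(\bh^\pi)$ and $Z_N(\bg)$ by $\varrho(u_N)\to0$. Finally, $\E\,d_T(Z_N(\bff^\pi),Z_N(\bh^\pi))\to0$ by (a) and \eqref{6.1}. \qed

\medskip\noindent{\it Proof of Corollary \ref{cor-ldp}:} For compact $S$, the empirical measures $L_N(\bg)$ of the exchangeable sequence are known to satisfy the large deviation principle with speed $N$ and rate function $I$ (\textsc{Dinwoodie \& Zabell} \cite{DiZ}, \textsc{Wu} \cite{Wu}).

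Let $O_1,O_2,\cdots$ be a base for the topology of the compact space $\Pc(S)$. We apply Theorem \ref{main} with $\eps_n=e^{-n^2}$ to the indicators of the sets $\{L_N(x)\in O_s\}$, with weights $N+s$. For each $s$ and $\pi$, the sequences
\[
\frac1N\log\P\big(L_N(\bh^\pi)\in O_s\big)\qquad\text{and}\qquad\frac1N\log\P\big(L_N(\bg)\in O_s\big)
\]
then have the same upper limit and the same lower limit. On a compact metric space, these limits over a base determine both the validity of the large deviation principle and its rate function (\cite{DZ}, Theorems 4.1.11 and 4.1.18). So the principle holds for $L_N(\bh^\pi)$, with rate function $I$.

We may assume $d\le1$. Let $X$ be the number of $n$ with $d(f_{k_n},h_n)>\eps_n$. The \textsc{Wasserstein} distance of order one between $L_N(\bff^\pi)$ and $L_N(\bh^\pi)$ is at most $(1+X)/N$, and $\P(X\ge t)\le\sum_{n\ge t}e^{-n^2}$. These two sequences of random measures are thus exponentially equivalent, and satisfy the same large deviation principle (\cite{DZ}, Theorem 4.2.13). \qed

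\section{The Proof of Theorem \ref{univ}}\label{sec-univ}

If $\bff=(f_1,f_2,\cdots)$ is almost exchangeable, then $(\bmu,\bg'^{\,\pi})$ has the distribution of $(\bmu,\bg)$, and $\bff^\pi\sim\bg'^{\,\pi}$ holds a.e. So $\bff^\pi$ obeys every limit statute, for each $\pi\in\Pi$.

Conversely, suppose that $\bff$ obeys every limit statute. On the Polish space $\mathcal X:=\Pc(S)\times S^\N$, let $\alpha$ and $\beta$ be the distributions of $(\bmu,\bff)$ and $(\bmu,\bg)$, respectively. Let $\mathcal E$ be the \textsc{Borel} equivalence relation that identifies $(\lambda,x)$ with $(\lambda',y)$ when $\lambda=\lambda'$ and $x\sim y$. It suffices to find a coupling $\gamma$ of $\alpha$ and $\beta$ with $\gamma(\mathcal E)=1$, since disintegrating $\gamma$ over its first coordinate then produces $\bg'$ on an extension of the space.

\smallskip\noindent$\bullet$ {\it The measures $\alpha$ and $\beta$ agree on $\mathcal E$-invariant \textsc{Borel} sets.} For such a set $C$, put $C^*:=\{\lambda:\lambda^{\otimes\N}(C(\lambda))=1\}$. By the zero-one law, the complement of the symmetric difference of $C$ and $C^*\times S^\N$ is a limit statute. Both $\bff$ and $\bg$ obey it, so $\alpha(C)=\P(\bmu\in C^*)=\beta(C)$.

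\smallskip\noindent$\bullet$ {\it This agreement yields the coupling.} The argument is in the spirit of the duality for equivalence couplings in \cite{J}. It uses a result of \textsc{Kellerer} \cite{Kel} (see \cite{BLS}, Lemma A.1): if a \textsc{Borel} subset of a product of two Polish spaces is null under every coupling of two given probability measures, then it is contained in $(\mathcal N_1\times\mathcal X_2)\cup(\mathcal X_1\times\mathcal N_2)$, where $\mathcal X_1,\mathcal X_2$ are the two spaces and $\mathcal N_1,\mathcal N_2$ are null sets for the respective measures.

We choose inductively measures $\gamma_1,\gamma_2,\cdots$ concentrated on $\mathcal E$, such that the marginals of $\gamma_1+\cdots+\gamma_r$ are dominated by $\alpha$ and $\beta$. At each stage we give $\gamma_r$ at least half the supremum of the masses allowed by this constraint. Let $\gamma:=\sum_r\gamma_r$, and let $\alpha',\beta'$ be what is left of $\alpha,\beta$ after subtracting the marginals of $\gamma$.

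As $\gamma$ is concentrated on $\mathcal E$, the measures $\alpha'$ and $\beta'$ still agree on invariant \textsc{Borel} sets. In particular they have the same mass $t$. Every coupling of $\alpha'$ and $\beta'$ gives zero mass to $\mathcal E$: its restriction to $\mathcal E$ was allowed at every stage, whereas the masses of the $\gamma_r$ tend to zero.

Suppose $t>0$. By \textsc{Kellerer}'s result there are \textsc{Borel} sets $\mathcal N_1,\mathcal N_2$ with $\alpha'(\mathcal N_1)=\beta'(\mathcal N_2)=0$, such that no point of $\mathcal N_1^c$ is equivalent to a point of $\mathcal N_2^c$. The $\mathcal E$-saturations of $\mathcal N_1^c$ and $\mathcal N_2^c$ are then disjoint analytic sets. Starting from the first, we alternately enlarge it to a \textsc{Borel} set disjoint from the second (by \textsc{Lusin}'s separation theorem; \cite{Kec}, Theorem 14.7) and saturate the result. The union of these increasing sets is an invariant \textsc{Borel} set $C$ with $\mathcal N_1^c\subseteq C\subseteq\mathcal N_2$. Thus $\alpha'(C)=t$ and $\beta'(C)=0$, a contradiction. Hence $t=0$, and $\gamma$ is the required coupling. \qed

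\section{Appendix: Pointwise Approximation by Finitary Functionals}\label{sec-app}

The following is a variant of the classical \textsc{Vitali-Carath\'eodory} theorem.

\begin{lemma}\label{cover}
Let $\Phi:\Omh\to[0,\infty]$ be $\Q$-integrable, and let $\eta_1,\eta_2,\cdots$ be positive numbers. There exist bounded finitary functionals $\Phi^0$ and $\Theta_1,\Theta_2,\cdots\ge0$ such that
\[
|\Phi-\Phi^0|\le\sum_{m\in\N}\Theta_m\quad\text{at every point of }\Omh,\qquad\int\Theta_m\ud\Q\le\eta_m,\quad\forall~m\in\N.
\]
\end{lemma}

\noindent{\it Proof:} The sets with finitary indicators form an algebra which generates the $\sigma$-algebra of $\Omh$. Consequently, bounded finitary functionals are dense in $\Ll^1(\Q)$. Moreover, by the \textsc{Carath\'eodory} construction, every $\Q$-null set can be covered by countably many sets from this algebra, with arbitrarily small total measure.

We choose bounded finitary $\Phi^r$ with $\|\Phi-\Phi^r\|_1\le2^{-r-3}\eta_1$ for $r\in\N_0$. Then $\sum_r\|\Phi^{r+1}-\Phi^r\|_1\le\eta_1/2$, and $\Phi^r$ converges to $\Phi<\infty$ outside a $\Q$-null set $\mathcal N$. For each $q\in\N$, we cover $\mathcal N$ by sets $B_{q,1},B_{q,2},\cdots$ from the algebra, with $\sum_s\Q(B_{q,s})\le2^{-q-1}\eta_1$.

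Let $\chi_1,\chi_2,\cdots$ enumerate all the functionals $|\Phi^{r+1}-\Phi^r|$ and $\Ind_{B_{q,s}}$. Their sum dominates $|\Phi-\Phi^0|$ outside $\mathcal N$, is infinite on $\mathcal N$, and has integral at most $\eta_1$. Finally, we pick integers $0=s_1<s_2<\cdots$ with $\sum_{s>s_m}\int\chi_s\ud\Q\le\eta_m$, and set $\Theta_m:=\sum_{s_m<s\le s_{m+1}}\chi_s$. \qed

\end{document}
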